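# On the Leading-Order Energy of a $T_3$-Structure in Geometrically Linearized Elasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the singularly perturbed $T_3$-structure of Bhattacharya, Firoozye, James and Kohn. We show that its minimal energy has the order $|\log\epsilon|^{1/2}\exp(-2\sqrt{\gamma|\log\epsilon|})$, with an explicit $\gamma$, and we relate the prefactor to a scalar branching problem. For mean strains on the relative boundary of the hull, this gives the exact asymptotics for an incompressible material. For the energy of Indergand, Kochmann, Rüland, Tribuzio and Zillinger, it determines the prefactor within a factor $10/9$. We also prove that all states of optimal energy order follow the cyclic lamination scheme, with prescribed volume fractions and scale ratios.

## 1. Introduction

This article concerns the minimal energy and the low-energy states associated with the inclusion $e(u):=\frac12(\nabla u+\nabla u^t)\in K:=\{e^{(1)},e^{(2)},e^{(3)}\}$, where
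$$e^{(1)}=\operatorname{diag}(\eta_3,\eta_1,\eta_2),\quad e^{(2)}=\operatorname{diag}(\eta_2,\eta_3,\eta_1),\quad e^{(3)}=\operatorname{diag}(\eta_1,\eta_2,\eta_3),$$
with $\eta_2<\eta_1<\eta_3$ and $\eta_2+\eta_3>2\eta_1$. These wells, introduced in [BFJK], are pairwise incompatible. They nevertheless support laminates of infinite order. Indeed, with indices modulo three, the matrices $J_i=\eta_1I+(\eta_2+\eta_3-2\eta_1)e_i\otimes e_i$ have the compatible splittings
$$J_i=(1-q)e^{(i)}+qJ_{i-1},\qquad q:=\frac{\eta_1-\eta_2}{\eta_3-\eta_1}\in(0,1).$$
We put $\Delta=\operatorname{conv}\{J_1,J_2,J_3\}$, $S_i=[e^{(i)},J_{i-1}]$ and $\mathcal E=\Delta\cup S_1\cup S_2\cup S_3$.

### 1.1. The singular perturbation problem

For $\chi=\sum_j\chi_je^{(j)}\in BV(\mathbb T^3;K)$ and $\lambda\in[0,\infty]$, let
$$E_{el}(u,\chi)=\int_{\mathbb T^3}|e(u)-\chi|^2+\lambda\big(\operatorname{tr}(e(u)-\chi)\big)^2dx,\qquad E_\epsilon(u,\chi)=E_{el}(u,\chi)+\epsilon\sum_j\int_{\mathbb T^3}|D\chi_j|.$$
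The value $\lambda=\infty$ stands for the incompressibility constraint $\operatorname{tr}(e(u)-\chi)=0$. A displacement is admissible if $\nabla u$ is periodic and $e(u)$ has mean $\bar e\in\mathcal E\setminus K$. Let $E_\epsilon(\bar e)$ be the infimum of the energy.

For $\lambda=0$, Indergand, Kochmann, Rüland, Tribuzio and Zillinger [IKRTZ, Theorem 3] proved that, with $L=|\log\epsilon|$ and any $\delta>0$,
$$\exp(-c_\delta L^{1/2+\delta})\lesssim E_\epsilon(\bar e)\lesssim\exp(-cL^{1/2}).$$
We seek an asymptotic formula in place of these bounds.

### 1.2. Main results

The leading constant comes from a scalar cell problem. A *twin field* is a random function $U(r,y)$ on $[0,1]\times\mathbb R$ with the following properties:

- its law is invariant under translations in $y$;
- $U(\cdot,y)\in H^1_0(0,1)$ and $\mathcal I(U):=\mathbb E\int_0^1|\partial_rU(r,0)|^2dr<\infty$;
- for a.e. $r$ there is a set $\Omega_r\subset\mathbb R$ with $\partial_yU(r,\cdot)=1_{\Omega_r}-q$.

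Let $l(r,y)$ be the length of the largest open interval around $y$ that lies in $\Omega_r$ up to a null set. We define
$$\mathcal H(U)=\frac1q\,\mathbb E\int_0^11_{\Omega_r}(0)\log l(r,0)\,dr,\qquad\Lambda_q=\inf_U\ \mathcal I(U)\,e^{-2\mathcal H(U)}.$$
Thus $\Lambda_q$ is the least elastic energy of branched twins whose geometric mean width is one. We will see that $\pi^2q(1-q)^2/12\le\Lambda_q<\infty$. Finally, let $\gamma=\log(1/q)$, $\nu=\lambda/(1+\lambda)\in[0,1]$, and
$$F_\epsilon=\sqrt{L/\gamma}\;e^{-2\sqrt{\gamma L}},\qquad\mathfrak c=\frac{2(\eta_3-\eta_1)^2\Lambda_q}{\sqrt q},\qquad\kappa_-=\frac{9(1+\nu)}{5+\nu},\qquad\kappa_+=2+\nu.$$

**Theorem 1 (Energy asymptotics).**

*(i) If $\bar e=(1-\Theta)e^{(i)}+\Theta J_{i-1}$ with $0<\Theta<1$, then*
$$\kappa_-\,\mathfrak c\,\Theta\le\liminf_{\epsilon\to0}\frac{E_\epsilon(\bar e)}{F_\epsilon}\le\limsup_{\epsilon\to0}\frac{E_\epsilon(\bar e)}{F_\epsilon}\le\kappa_+\,\mathfrak c\,\Theta .$$
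*In particular, $E_\epsilon(\bar e)=(3\,\mathfrak c\,\Theta+o(1))F_\epsilon$ if $\lambda=\infty$.*

*(ii) If $\bar e$ lies in the relative interior of $\Delta$, the same bounds hold with $\Theta$ replaced by $1$ on the left and by $1/q$ on the right.*

The two cases exhaust $\mathcal E\setminus K$, and the corners $J_i$ correspond to $\Theta=q$. For $\lambda=0$ we have $\kappa_-=9/5$ and $\kappa_+=2$. For the Lamé constants of the simulations in [IKRTZ] we have $\kappa_-/\kappa_+=65/66$.

The lower bounds hold for the elastic energy alone, among states with $E_\epsilon=O(F_\epsilon)$. Hence, in case (i) with $\lambda=\infty$, the surface energy of minimizers is a vanishing fraction of their total energy.

We do not prove that the limit exists for finite $\lambda$ or in case (ii), and we have no closed formula for $\Lambda_q$.

The scaling law of [IKRTZ] was read there as an indication that laminates of infinite order are necessary. Our second result proves this. Let $f^t$ be the convolution of $f$ with the Gaussian of standard deviation $e^{-t}$. The transitions of the lamination scheme are
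$$\mathcal A=\{(J_i,e^{(i)}),\ (J_i,J_{i-1}),\ (e^{(i)},e^{(i)}):\ i=1,2,3\}.$$

**Theorem 2 (Rigidity of the lamination scheme).** *Let $\bar e\in\mathcal E\setminus K$, $M>0$ and $\delta\in(0,1)$. Let $\epsilon$ be small, and let $(u,\chi)$ be admissible with $E_\epsilon(u,\chi)\le MF_\epsilon$. Then $\mathsf m(t)=\int\operatorname{dist}(\chi^t,K)\,dx$ satisfies*
$$\mathsf m(t)\sim\exp\big(-2\sqrt\gamma(\sqrt L-\sqrt{L-t})\big)\qquad\text{for }0\le t\le(1-\delta)L,$$
*and*
$$\frac1L\int_0^{(1-\delta)L}\frac1{\mathsf m(t)}\int_{\mathbb T^3}\operatorname{dist}^2\Big(\big(\chi^t,\chi^{t+\sqrt{\gamma(L-t)}}\big),\mathcal A\Big)dx\,dt\lesssim\frac1{\sqrt L}.$$
*The implicit constants do not depend on $\epsilon$, $u$ or $\chi$.*

So at most scales, magnifying by the factor $e^{\sqrt{\gamma(L-t)}}$ reveals exactly one further step of the scheme in most of the unresolved volume.

### 1.3. Main challenges and ideas

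Heuristically, the $k$-th lamination acts on the volume $\Theta q^k$. If it refines the length scale by a factor $\rho_k$, it costs a multiple of $\Lambda_q\Theta q^k\rho_k^2$. Under the constraint $\prod\rho_k\approx\epsilon$, the optimum has about $2\sqrt{L/\gamma}$ levels of equal energy. To find the prefactor, we must therefore lose only a relative error $o(L^{-1/2})$ in the volume at each level.

We construct a potential which measures the unresolved volume, and which drops at most by the factor $q$ across a suitable window of scales, up to controlled errors. Integrating over all positions of the window yields the order $F_\epsilon$ and Theorem 2. To find the constant, we blow up at both ends of the window at once. The limits are pairs of nested simple laminates, and they produce twin fields.

The gap between $\kappa_-$ and $\kappa_+$ has one source. A small deviation of the local mean of $\chi$ from the lamination line can lower the elastic energy, unless $\lambda=\infty$. Our lower bound allows this deviation everywhere, while our construction does not use it.

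### 1.4. Relation to the literature

Iterated laminates for the Tartar square were estimated by Winter [Wi] and Chipot [Ch]. The first ansatz-free lower bound is due to Rüland and Tribuzio [RT], whose Fourier iteration underlies [IKRTZ]. The closest later work is that of Machill [Ma]. For the Tartar square, he removes the loss $\delta$ and improves the upper bound by iterated branching, with different constants in the exponents of the two bounds. We also iterate branching. Our lower bound does not use the Fourier iteration.

We use the six-wave structure from [DM] and its quantitative forms from [CO, KKO, IKRTZ]. Lemma 3.2 adapts an argument of Šverák [Sv], whose quasiconvex functions were applied to divergence-free $T_3$-structures in [PS]. See [BKS] for the polyconvex hull of $K$. Our cell problem is a Kohn–Müller problem [KM] with a logarithmic interfacial cost. Leading constants for single-level branching were studied in [OV]. Measures on blow-up patterns go back to Alberti and Müller [AM].

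### 1.5. Outline of the article

Part 1 proves a rigidity property of the relaxed inclusion $e(u)\in\mathcal E$. In Part 2, Sections 4–6 develop the window estimate and prove Theorem 2. Sections 7 and 8 prove the lower and upper bounds in Theorem 1.

# Part 1. Qualitative Results

## 2. Preliminaries and main definitions

Multiplying $\epsilon$ by a constant changes $F_\epsilon$ by a factor $1+o(1)$. We may therefore normalize $\eta_1=0$, $\eta_3=1$. We identify diagonal matrices with vectors and write $a$ for $\chi$. The wells become $A_i=e_i-qe_{i-1}$, and
$$J_i=(1-q)e_i,\qquad D_i:=A_i-J_{i-1}=e_i-e_{i-1},\qquad S_i=\mathcal E\cap\{a_{i+1}=0\}.$$
Statements made for one index hold for all, by cyclic symmetry. One checks directly that
$$\mathcal E=\{a\in\operatorname{conv}K:(a_i)_+(a_{i+1})_-=0\text{ for all }i\},\tag{2.1}$$
$$(a_3)_-=(a_1-1+q)_+\le q\quad\text{on }\mathcal E,\tag{2.2}$$
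$$|a-A_1|\sim1-a_1\sim a_3+q\quad\text{on }\operatorname{conv}K.\tag{2.3}$$
The affine function $\vartheta_i=(a_{i+1}+qa_{i-1}+q^2a_i)/(q(1-q))$ is nonnegative on $\operatorname{conv}K$. On $S_i$ it is the volume fraction of $J_{i-1}$. With $c_q=(1+q+q^2)/(q(1-q))$,
$$\vartheta_1-q\vartheta_2=(1-q)c_q\,a_2.\tag{2.4}$$

Let $\mathcal B_i=\{(e_i\pm e_{i-1})/\sqrt2\}$ and $\mathcal B=\bigcup_i\mathcal B_i$. For $n\in\mathcal B_i$, let $n'$ be the other element of $\mathcal B_i$, let $n''=e_{i+1}$, and put $D_n=D_i=n\otimes n'+n'\otimes n$. A *six-wave field* has the form
$$J_1+\sum_{n\in\mathcal B}G_n(x\cdot n)D_n=J_1+f_1(x_1,x_3)D_1+f_2(x_1,x_2)D_2+f_3(x_2,x_3)D_3,$$
where $f_i$ collects the two waves with $n\in\mathcal B_i$.

A twin field has slope $1-q$ on each layer of $\Omega_r$, so $\mathbb EU^2\ge\frac{(1-q)^2}{12}\mathbb E[1_\Omega l^2]$. The inequalities of Poincaré and Jensen show that $1_\Omega\log_+l$ is integrable and that $\Lambda_q\ge\pi^2q(1-q)^2/12$. Since $\log x\le x/e$, every twin field satisfies
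$$\mathcal H(U)\le\frac{\mathcal I(U)}{2e\Lambda_q}.\tag{2.5}$$

## 3. On rigidity of the relaxed inclusion

We use the theorem of Roth and Varnavides [Ro, Va] in its continuous form: if $N\subset[-C,C]$ has measure at least $c$, then $\{(z,h):z,z\pm h\in N\}$ has measure at least $c'(c,C)>0$.

**Proposition 3.1.** *Let $b^{(j)}$ be six-wave fields whose profiles $G_n^{(j)}$ are bounded in $L^2_{loc}(\mathbb R)$. Assume that $\operatorname{dist}(b^{(j)},\mathcal E)\to0$ in $L^1_{loc}(\mathbb R^3)$. Then, along a subsequence, $\operatorname{dist}(b^{(j)},\Sigma)\to0$ in $L^1_{loc}$ for one $\Sigma\in\{\Delta,S_1,S_2,S_3\}$.*

*Proof.* We suppress the index $j$. Convergence is in $L^1_{loc}$ unless stated otherwise.

*Step 1: A Liouville property.* Let the functions $\Gamma$ on $\mathbb R$ be uniformly bounded. Let $\mu$ be even probability densities with uniformly bounded values and supports. We claim that $(\Gamma-\mu*\Gamma)_+\to0$ implies $\Gamma-\text{const}\to0$.

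Let $\zeta_R$ be a smooth cut-off at scale $R$. Since $\mu$ is even, $|\int\zeta_R(\Gamma-\mu*\Gamma)|\le C/R$. Thus $\Gamma-\mu*\Gamma\to0$, and
$$\|\zeta_R\Gamma-\mu*(\zeta_R\Gamma)\|_{L^2}\le CR^{-1/2}+o(1).$$
We have $1-\hat\mu(k)\gtrsim\min\{k^2,1\}$. A smooth frequency cut-off at $|k|\sim\delta$ therefore splits $\zeta_R\Gamma$ into a part of $L^2$ norm at most $C_\delta R^{-1/2}+o(1)$ and a part with Lipschitz constant $C\delta$. The claim follows.

*Step 2: Selecting a slice.* If all $(b_i)_-\to0$, take $\Sigma=\Delta$. Otherwise we may assume that $b_3=f_3-f_1<-2c$ on a set of measure $\gtrsim1$ in a fixed cube $I^3$. Since $f_1$ is bounded in $L^2$, there is a level $s$ such that $\{f_3<s-c,\ f_1\ge s\}\cap I^3$ has measure $\gtrsim1$.

By (2.2), $(f_1-f_3)_+-(f_1-f_2)_+\to0$. Hence $(s-f_3)_+-(s-f_2)_+\to0$ on $\{f_1\ge s\}$. By Fubini's theorem we can choose $x_1$ such that
$$N=\{z\in I:f_1(x_1,z)\ge s\},\qquad\Gamma=\min\{q,(s-f_2(x_1,\cdot))_+\}$$
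satisfy $|N|\gtrsim1$, $\int_I\Gamma\gtrsim1$, and
$$1_N(z)\big[(s-f_3(x,z))_+-\Gamma(x)\big]\to0.\tag{3.1}$$

*Step 3: The other waves vanish.* The function $g=s-f_3$ satisfies d'Alembert's identity $g(x+h,z)+g(x-h,z)=g(x,z+h)+g(x,z-h)$. Therefore
$$g_+(x+h,z)+g_+(x-h,z)\ge2\min\{g_+(x,z+h),g_+(x,z-h)\}.$$
Average this over all $(z,h)$ with $z,z\pm h\in N$, and let $\mu$ be the law of $h$. By the Roth–Varnavides theorem and (3.1), Step 1 applies. Hence $\Gamma$ converges to a positive constant along a subsequence.

Write $f_3=G(x+z)+\tilde G(x-z)$. By (3.1), $G(x+2z)-G(x+2z')\to0$ locally in measure for $z,z'\in N$. Apply Step 1 to the truncations of $G$, with $\mu$ the law of $2(z-z')$. We get $G-\text{const}\to0$, and likewise for $\tilde G$.

Exchanging the roles of $x_1$ and $x_3$ gives the same for $f_2$. Thus $b_2=f_2-f_3$ converges to a constant. This constant is zero, because $a_2=0$ on $\mathcal E\cap\{a_3<0\}$. So we may take $\Sigma=S_1$. ∎

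**Lemma 3.2.** *Let $a^{(j)}$ take values in $K$. If $a^{(j)}\overset*\rightharpoonup\alpha$ and $e(u^{(j)})-a^{(j)}\to0$ in $L^2_{loc}$, then $\alpha\in\mathcal E$ a.e.*

*Proof.* Suppose not. By (2.1), a blow-up and a diagonal argument, we may assume that $\alpha$ is constant with $\alpha_1>0>\alpha_2$. By Korn's inequality we may assume that $u^{(j)}\rightharpoonup\alpha x$ in $H^1_{loc}$.

On suitable slices $x_3=c_j$, the planar fields $(u_1^{(j)},-u_2^{(j)})$ converge weakly in $H^1$ to $(\alpha_1x_1,-\alpha_2x_2)$, and $e(u^{(j)})-a^{(j)}\to0$ in $L^2$. In particular, their curl tends to zero. On a disc they therefore equal $\nabla\phi_j+o(1)$ in $H^1$, where $\phi_j$ is smooth and converges uniformly to a strictly convex quadratic function.

Minimizing $\phi_j-p\cdot x$ shows that $\nabla\phi_j(\{D^2\phi_j\ge0\})$ contains a fixed disc. By the area formula, $\int(\partial_{11}\phi_j)_+(\partial_{22}\phi_j)_+\gtrsim1$. This contradicts $(a_1)_+(a_2)_-=0$ on $K$. ∎

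# Part 2. Quantitative Results

## 4. Preliminary results

Throughout Sections 4–7 we fix a small $\eta_*>0$. Constants may depend on $\eta_*$, $q$ and $\lambda$.

### 4.1. Elastic energy and wave decomposition

With $P_k=I-k\otimes k/|k|^2$, define the seminorm
$$\|S\|_*^2=\sum_{k\in2\pi\mathbb Z^3\setminus\{0\}}|P_k\hat S(k)P_k|^2+\nu|\operatorname{tr}P_k\hat S(k)P_k|^2 .$$
Fix $a\in BV(\mathbb T^3;K)$. Minimizing in each Fourier mode gives
$$E:=\min_uE_{el}(u,a)=|\hat a(0)-\bar e|^2+\|a\|_*^2.$$
Let $u$ be a minimizer and $\sigma=e(u)-a$, so that $\|\sigma\|_{L^2}^2\le E$. Put
$$W_n(p)=4\,\frac{4+8\nu}{5+\nu}(p\cdot n')^2+2(p\cdot n'')^2 .$$

**Lemma 4.1.** *There are smooth, even, $0$-homogeneous multipliers $\varpi_n$, equal to one near $\pm n$ and with disjoint supports, with the following property. If $w_n=\frac12\varpi_n(D)(a\cdot D_n)$, then*
$$a=\hat a(0)+\sum_nw_nD_n+w_0,\qquad\|w_0\|_{L^2}^2\lesssim E,\qquad\sum_{n,k}W_n(k/|k|)|\hat w_n(k)|^2\le(1+\eta_*)E.$$
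*Moreover, $\|w_n\|_{BMO}\lesssim1$.*

*Proof.* On trace-free diagonal matrices, the symbol of $\|\cdot\|_*^2$ is positive definite unless $k$ is parallel to some $n\in\mathcal B$ (cf. [CO]). For $k/|k|$ near $n$, let $\xi,\zeta$ be its components along $n',n''$. At the matrix $sD_n+\tau(I-3n''\otimes n'')$ the symbol equals
$$(1+O(|\xi|+|\zeta|))\big[(\tau-2\xi s)^2+4\tau^2+2\zeta^2s^2+\nu(\tau+2\xi s)^2\big].$$
The bracket controls $\tau^2$, and its minimum over $\tau$ is $W_n(k/|k|)s^2$. It suffices to take $0\le\varpi_n\le1$ with narrow support. The last claim is the Calderón–Zygmund bound. ∎

If $\tilde n$ and $n$ belong to different sets $\mathcal B_i$, then $W_n(\tilde n)=\kappa_-$. By the Cauchy–Schwarz inequality there is a vector $v=v(\tilde n,n)$ with
$$v\perp n,\qquad v\cdot\tilde n=1,\qquad W_n(p)\ge\kappa_-(p\cdot v)^2\ \text{ for all }p.\tag{4.1}$$

We write $\nabla_{n^\perp}$ for the gradient along $n^\perp$.

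**Lemma 4.2.**

*(a) For all $\delta>0$ and $t$, $|\{x\in\mathbb T^3:\operatorname{dist}(a^t,\mathcal E)>\delta\}|\le C_\delta E$.*

*(b) For each $\eta>0$ there is $\delta>0$ such that, for all $x,t,r$, the bound*
$$r^{-3}\int_{B(x,r/\delta)}r^2\sum_n|\nabla_{n^\perp}w_n^t|^2+|w_0^t|^2+1_{\{\operatorname{dist}(a^t,\mathcal E)>\delta\}}\le\delta\tag{4.2}$$
*implies $r^{-3}\int_{B(x,r/\eta)}\operatorname{dist}(a^t,\Sigma)\le\eta$ for some $\Sigma\in\{\Delta,S_1,S_2,S_3\}$.*

*Proof.* (a) By Lemma 4.1, $\nabla_{n^\perp}w_n=\operatorname{div}H_n$ with $\|H_n\|_{L^2}^2\lesssim E$. Consider a sequence of blow-ups at scale $e^{-t}$ along which $\sigma$, $w_0$ and $H_n$ tend to zero in $L^2_{loc}$. By the $BMO$ bound, any weak limit $\alpha$ of $a$ is a six-wave field. By Lemma 3.2 and Proposition 3.1, it takes values in one convex set $\Sigma$. Thus $\alpha^0(0)\in\mathcal E$.

Consequently, $\operatorname{dist}(a^t(x),\mathcal E)>\delta$ forces the mean of $|\sigma|^2+|w_0|^2+\sum|H_n|^2$ over $B(x,C_\delta e^{-t})$ to exceed $c_\delta$. Chebyshev's inequality concludes.

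(b) Rescale a sequence of counterexamples with $\delta\to0$ to $r=1$. By Poincaré's inequality in the planes parallel to $n^\perp$, the field $a^t$ differs from a six-wave field by $o(1)$ in $L^2_{loc}$. The $BMO$ bound controls the profiles. This contradicts Proposition 3.1. ∎

### 4.2. Oscillation terms

Let $\mathfrak p_t=|e^{-t}\nabla a^t|^2$ and $V(t)=\int|a|^2-|a^t|^2$. Since $\partial_tf^t=-e^{-2t}\operatorname{div}\nabla f^t$, and since $V$ is an integrated variance,
$$-V'(t)=2\int\mathfrak p_t,\qquad V(t)\sim\int\operatorname{dist}(a^t,K)\lesssim e^{-t}\int|Da|.\tag{4.3}$$
An *oscillation term* is a function $\mathfrak o\ge0$ with
$$\mathfrak o(x,t)\le C\int\mathfrak p_{t+\tau}(x+e^{-t}X)\,d\pi(X,\tau),\qquad\int e^{|\tau|/2}d\pi<\infty,$$
where $C$ and the probability measure $\pi$ do not depend on $a$ or on the scales. This class is stable under sums and under averaging at scale $e^{-t}$.

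**Lemma 4.3.** *Let $f\in\{a,w_n\}$ and $t'>t$. Then $f^{t'}-f^t=\operatorname{div}h$, where $|e^th|^2$ is an oscillation term. The following are also oscillation terms: $|e^{-t}\nabla f^t|^2$; $|a^{t+R}-a^t|^2$ for bounded $R$; and Gaussian averages of $|a^t-a^t(x)|^2$ around $x$ at scale $e^{-t}$.*

*Proof.* Take $h=-\int_t^{t'}e^{-2\tau}\nabla f^\tau d\tau$. Next, integrating $\partial_\tau\nabla w_n^\tau$ gives
$$e^{-t}\nabla w_n^t=\int_{-\infty}^te^{\tau-t}\,k_\tau*(e^{-\tau}\nabla a^{\tau+1})\,d\tau,$$
where the $k_\tau$ are dilates of one integrable kernel. For the last two terms, integrate $\partial_\tau a^\tau$ in $\tau$, and $\nabla a^t$ along segments. In each case Jensen's inequality concludes. ∎

### 4.3. The potential

**Lemma 4.4.** *There is a Lipschitz, semiconvex function $\Phi\sim\operatorname{dist}(\cdot,K)$ on $\operatorname{conv}K$ with the following properties.*

*(i) $|\Phi-1|\le\eta_*$ on $\Delta$. On $S_i$ we have $\Phi=g(\vartheta_i)$, where*
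$$g(\vartheta)-\vartheta\sim\min\{\vartheta,(1-\vartheta)^2\},\qquad\vartheta-qg(\vartheta)\sim\min\{\vartheta,(\vartheta-q)^2\}.$$

*(ii) With $P=\vartheta_1-c_qa_1a_2$,*
$$\Phi\ge P+c\min\{|a-A_1|,|a-J_3|^2\}-Ca_2^2\quad\text{everywhere},$$
$$q\Phi\le P-c|a-J_1|^2+Ca_2^2\quad\text{near }J_1.$$

*(iii) Near $A_1$, $\Phi$ equals a convex function $\Psi\sim|a-A_1|$. For some $q'>q$ and $\delta_0>0$, we have $\Phi\ge q'\Psi$ within distance $\delta_0$ of $S_1$.*

*Proof.* Choose a smooth $g$ as in (i), uniformly close to $1$ on $[q,1]$, with $g=p_0\vartheta$ near $0$ and $1<p_0<1/q$. Then $g(q)=g(1)=1$, $g'(q)=1/q$, $g'(1)=1$ and $g''(q)<0<g''(1)$.

The segments meet transversally. Hence there is a smooth function that equals $g(\vartheta_i)$ on $S_i$, equals $p_0\vartheta_i$ near $A_i$, and is close to $1$ on $\Delta$. Add to it $2c_q|a_{i+1}|$, cut off smoothly near $A_i$. Then add a large smooth nonnegative function that vanishes only on a small neighbourhood of $\mathcal E$. This defines $\Phi$. Property (iii) holds with $\Psi=p_0\vartheta_1+2c_q|a_2|$ and $q<q'<1/p_0$.

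By (2.4), $\Phi$ and $\vartheta_1$ have the same derivatives at $J_3$ along both segments. Thus $\Phi-P$ vanishes to first order at $J_3$. By (2.4) again, $q\Phi-P$ vanishes to first order at $J_1$. The signs of $g''$ now give (ii) near the corners. Near $A_1$ it is explicit, and elsewhere it follows by compactness. ∎

We may assume that $2\delta_0<\operatorname{dist}(A_1,\Delta\cup S_2\cup S_3)$. We put $m(t)=\int\Phi(a^t)\,dx$, which is comparable to the decreasing function $V(t)$.

## 5. The estimate across one window of scales

Let $t'\ge t+1$ and $b=a^{t'}$. Let $\langle\cdot\rangle$ be convolution with the Gaussian of variance $e^{-2t}-e^{-2t'}$, so that $\langle b\rangle=a^t$. Define
$$\mathfrak d(c,c')=\min_{(C,C')\in\mathcal A}\big(|c-C|^2+|c'-C'|^{\,j(C')}\big),$$
where $j(C')=1$ at the wells and $j(C')=2$ at the corners. Note that $\mathfrak d(c,c')\le2\mathfrak d(\tilde c,c')+2|c-\tilde c|^2$. Set
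$$d_{t,t'}=\langle\Phi(b)\rangle-q\Phi(a^t),\qquad\mathfrak D=\mathfrak d(a^t,b),\qquad\mathfrak g=\sum_n|e^{-t}\nabla_{n^\perp}w_n^{t'}|^2 .$$
Let $\mathcal K$ be the probability kernel proportional to $\exp(-e^t|x|)$. We write $\mathrm{Err}$ for any function of the form
$$C\,\mathcal K*\mathfrak g+\mathfrak o+\mathfrak s,\qquad\text{where }\mathfrak s\ge0,\quad\int\mathfrak s\,dx\le C\big(E+\sqrt{Em(t)}\big).$$
Its constants may depend on the parameter $\eta$ below, but not on $a,t,t'$. By Lemma 4.2(a), the left side of (4.2) for $b$ with $r=e^{-t}$ is bounded by such a function.

**Proposition 5.1.** *There is $c>0$ such that, for every $\eta>0$,*
$$d_{t,t'}\ge c\langle\mathfrak D\rangle-\eta\,\mathcal K*\mathfrak D-\mathrm{Err}.$$

In this section we rescale to $e^{-t}=1$ and work at the origin. Let $\bar a=a^t(0)$, $Q=[0,1]^3$ and $\bar{\mathfrak D}=\int_{B_{10}}\mathfrak D$. The quantities to be estimated are bounded, so we may always assume that the error terms are as small as we need.

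**Lemma 5.2.** *For every $\eta>0$ there is $r_0>0$ such that the following hold.*

*(a) If $|\bar a-J_1|\le r_0$, then $\int_Qb_2^2\le\eta\bar{\mathfrak D}+\mathrm{Err}$.*

*(b) If $|\bar a-A_1|\le r_0$, then $|Q\cap\{\operatorname{dist}(b,S_1)>\delta_0\}|\le\eta\bar{\mathfrak D}+\mathrm{Err}$.*

*Proof.* Since $a^t$ is Lipschitz and its oscillation is small, it is uniformly close to $\bar a$ on $B_{10}$.

*Step 1: Local waves in case (a).* On $B_{10}$ we have $\mathfrak D\gtrsim|a^t-J_1|^2+\min\{|b-A_1|,|b-J_3|^2\}$. Let $G_n$ be the average of $w_n^{t'}-w_n^t$ over unit discs parallel to $n^\perp$, with a smooth weight. Let $f_i$ collect the waves with $n\in\mathcal B_i$. By Poincaré's inequality,
$$b=\bar a+\sum_if_iD_i+z,\qquad\int_{B_{10}}|z|^2\le\mathrm{Err}.$$
By Lemma 4.3, $G_n=h_n'+\tilde h_n$ with $\|h_n\|_{L^2}^2+\|\tilde h_n\|_{L^2}^2\le\mathrm{Err}$ locally. So the averages of a wave over unit lengths in directions transversal to $n^\perp$ have mean square at most $\mathrm{Err}$.

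Put $\mathsf n=\bar{\mathfrak D}+\mathrm{Err}$. Averaging $b_2=\bar a_2+f_2-f_3+z_2$ over the discs gives $\int_{-2}^2G_n^2\lesssim\mathsf n$ for $n\notin\mathcal B_1$. Hence $\int f_2^2\lesssim\mathsf n$ on every row and every column of the unit square, and the same holds for $f_3$. In particular, $\int_Qf_2^2f_3^2\lesssim\mathsf n^2$.

*Step 2: The pure phase controls the other waves.* Let $y=\bar a+f_1D_1$. For small $\beta>0$, let $N=\{(x_1,x_3)\in[0,1]^2:|y-A_1|\le\beta\}$. The mean square distance of $y$ to $\{A_1,J_3\}$ is $O(\mathsf n)$. So is the mean square distance of its row and column averages to $J_1$. Thus $N$ fills at least a fraction $(1-q)/2$ of every row and column, outside a set of measure $C_\beta\mathsf n$.

The exceptional rows and columns contribute at most $C_\beta\mathsf n^2$ to $\int_Qf_2^2+f_3^2$. On the cylinder $\tilde N=\{x\in Q:(x_1,x_3)\in N\}$, use
$$b_1=y_1-f_2+z_1,\qquad b_3=y_3+f_3+z_3.$$
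Here $y$ is independent of $x_2$, while $f_2$ and $f_3$ have small averages in $x_2$. Taking variances in $x_2$ gives $\int_{\tilde N}f_2^2+f_3^2\lesssim\int_{\tilde N}|b-A_1|^2+\mathrm{Err}$. The same bound for $\bar a_2^2$ follows by integrating $b_2$ over $\tilde N$. Therefore
$$\int_Qb_2^2\le C\int_{\tilde N}|b-A_1|^2+C_\beta\mathsf n^2+\mathrm{Err}.$$

By (2.3), $|b-A_1|\lesssim\beta+|z|+\min\{|f_2|,|f_3|\}$ on $\tilde N$. The set where $|z|>\beta$ or $\min\{|f_2|,|f_3|\}>\beta$ has measure at most $C_\beta\mathsf n^2+\mathrm{Err}$. On the rest of $\tilde N$ we have $|b-A_1|^2\lesssim\beta\mathfrak D$. Choosing $\beta\ll\eta$ proves (a) when $\bar{\mathfrak D}\le\delta_1$, for some $\delta_1(\eta)>0$.

*Step 3: The case $\bar{\mathfrak D}>\delta_1$.* By Lemma 4.2(b), we may assume $\langle\operatorname{dist}(b,\Sigma)\rangle\le r_0$ for some $\Sigma$. This set must contain $J_1$, so $a_2\ge0$ on it. Hence $\int_Qb_2^2\lesssim\langle|b_2|\rangle\lesssim r_0$. It suffices to take $r_0\ll\eta\delta_1$.

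*Step 4: Proof of (b).* Now $|b-A_1|\lesssim\mathfrak D$ on $B_{10}$, and $\int_{B_{10}}|b-A_1|\lesssim r_0$ by (2.3). Each point of the set in (b) is the centre of a ball on which $|b-A_1|$ has mean exactly $\delta_0$. The radius of this ball is $O(r_0^{1/3})$.

Apply Lemma 4.2(b) with accuracy $\eta'\ll\eta$, and take $r_0$ small. By the maximal inequality in $B_{10}$, condition (4.2) holds for these balls, except for centres in a set of measure at most $\mathrm{Err}$. By the choice of $\delta_0$, the resulting $\Sigma$ is $S_1$.

Vitali's lemma provides disjoint balls $B_j$ of this kind whose fivefold enlargements cover the remaining centres. These centres therefore have measure at most $C\eta'\sum|B_j|\lesssim\eta'\bar{\mathfrak D}$. ∎

**Lemma 5.3.** $\langle(b_1-\bar a_1)(b_2-\bar a_2)\rangle\le\mathrm{Err}$.

*Proof.* Let $v$ be $u^{t'}$ minus the first-order Taylor polynomial of $u^t$ at $0$. Then $e(v)=b-\bar a+\sigma^{t'}-\sigma^t(0)$. Let $\varphi$ be the kernel of $\langle\cdot\rangle$. Integrating by parts twice gives
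$$\int\varphi\,\partial_1v_1\partial_2v_2=\int\varphi\,\partial_2v_1\partial_1v_2+2e_{12}(v)(v_2\partial_1\varphi+v_1\partial_2\varphi)+\tfrac12v_2^2\partial_{11}\varphi+v_1v_2\partial_{12}\varphi+\tfrac12v_1^2\partial_{22}\varphi .$$
We have $\partial_2v_1\partial_1v_2\le e_{12}(v)^2$, and $e_{12}(v)$ involves only $\sigma$. Since $|\nabla^2u^\tau|\lesssim|\nabla a^\tau|+|\nabla\sigma^\tau|$, the proof of Lemma 4.3 bounds the weighted integrals of $|v|^2$ by $\mathrm{Err}$.

Replacing $e(v)$ by $b-\bar a$ on the left creates terms whose integral over all base points is $O(E+\sqrt{EV(t)})$. ∎

*Proof of Proposition 5.1.* By Lemma 4.3 it suffices to obtain $c\langle\mathfrak d(\bar a,b)\rangle$ in place of $c\langle\mathfrak D\rangle$. Take $r_0$ from Lemma 5.2.

*Case 1: $|\bar a-J_1|\le r_0/2$.* Lemma 5.3 gives $\langle P(b)\rangle\ge P(\bar a)-\mathrm{Err}$. By Lemma 4.4(ii),
$$d_{t,t'}\ge c\langle\mathfrak d(\bar a,b)\rangle-C\langle b_2^2\rangle-\mathrm{Err}.$$
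Bound $\langle b_2^2\rangle$ by a Gaussian average of $\int_{y+Q}b_2^2$ over $y$. If $|a^t(y)-J_1|\le r_0$, use Lemma 5.2(a) at $y$. Otherwise the integral is at most $Cr_0^{-2}|a^t(y)-\bar a|^2$, which yields an oscillation term.

*Case 2: $|\bar a-A_1|\le r_0/2$.* By Lemma 4.4(iii) and Jensen's inequality,
$$d_{t,t'}\ge(q'-q)\langle\Psi(b)\rangle-C\langle1_{\{\operatorname{dist}(b,S_1)>\delta_0\}}\rangle .$$
We conclude in the same way, using Lemma 5.2(b).

*Case 3: $\bar a$ is at distance at least $r_0/2$ from all wells and corners.* Then $\mathfrak d(\bar a,\cdot)\ge r_0^2/4$. By Lemma 4.2(b), we may assume $\langle\operatorname{dist}(b,\Sigma)\rangle\le\eta'$ with $\eta'\ll r_0^2$. If $\Sigma=\Delta$, then $d_{t,t'}\gtrsim1$. If $\Sigma=S_i$, project $b$ onto $S_i$ and let $\vartheta$ be the volume fraction of the projection. By Lemma 4.4(i),
$$d_{t,t'}\ge\langle g(\vartheta)-\vartheta\rangle+\langle\vartheta\rangle-qg(\langle\vartheta\rangle)-C\eta'\ge c\langle\mathfrak d(\bar a,b)\rangle-C\eta'.$$
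The last term can be absorbed. In all three cases $c$ is independent of $\eta$. ∎

## 6. Integration over the scales and proof of Theorem 2

Assume from now on that $E_\epsilon(u,a)\le MF_\epsilon$. For a fixed $R\in\mathbb R$, set
$$s=\sqrt{L+L^{1/4}-t},\qquad\psi=\frac{e^{-2\sqrt\gamma s}}{F_\epsilon},\qquad t^+=t+\sqrt\gamma\,s-\frac\gamma4+R,\qquad\psi_+=\psi(t^+)\frac{dt^+}{dt}.$$
We use the windows $t'=t^+$ for $0\le t\le L$, where $s\ge L^{1/8}$. Put
$$\mathcal Y(t)=\int_t^{t^+}\psi m,\qquad\mathsf b=\sup_{t\le L}\psi m.$$

*Step 1: The integrated inequality.* Since $s(t^+)^2=(s-\sqrt\gamma/2)^2-R$, we have $q\psi_+=\psi\,(1+\sqrt\gamma(R-\frac12)/s+O(s^{-2}))$. Hence, for $0\le t_0\le t_1\le L$,
$$\int_{t_0}^{t_1}\psi_+\int d_{t,t^+}\,dx\,dt=\mathcal Y(t_1)-\mathcal Y(t_0)-\sqrt\gamma\big(R-\tfrac12+o(1)\big)\int_{t_0}^{t_1}\frac{\psi m}s .\tag{6.1}$$
By (4.3) and the bound on the surface energy, $\mathcal Y(L)=o(1)$.

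We estimate the three error terms. First, integrate by parts using (4.3), $\psi'=\sqrt\gamma\psi/s$ and $\psi(t)\le e^{|\tau|/4}\psi(t-|\tau|)$. This gives
$$\int_{t_0}^{t_1}\psi(t)\int\mathfrak p_{t+\tau}\,dx\,dt\lesssim e^{|\tau|/2}\Big(\mathsf b+\int_{t_0}^{t_1}\frac{\psi m}s\Big),\tag{6.2}$$
which controls all oscillation terms.

Second, $\psi(t^+)e^{2(t^+-t)}=(1+o(1))\,q^{-1/2}e^{2R}/F_\epsilon$. Lemma 4.1 and Plancherel's theorem give
$$\int_0^L\psi_+\int\sum_nW_n(e^{-t}\nabla w_n^{t^+})\,dx\,dt\le(1+\eta_*+o(1))\frac{e^{2R}}{2\sqrt q}\frac E{F_\epsilon}.\tag{6.3}$$
The same bound holds with $e^{-t^+}n\cdot\nabla w_n^{t^+}$ in place of $w_n^{t^+}$, because $\int_0^\infty xe^{-x^2}dx=\int_0^\infty x^3e^{-x^2}dx=\frac12$.

Third, $E\int_0^L\psi s=o(1)$. By the Cauchy–Schwarz inequality, the terms $\mathfrak s$ contribute $o(1)(1+\int_{t_0}^{t_1}\psi m/s)$.

Proposition 5.1 with a small fixed $\eta$ now yields, with $c$ and $C$ independent of $R$,
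$$\mathcal Y(t_0)+(\sqrt\gamma R-C)\int_{t_0}^{t_1}\frac{\psi m}s+c\int_{t_0}^{t_1}\psi\int\mathfrak D\le\mathcal Y(t_1)+C\mathsf b+CMe^{2R}+o(1).\tag{6.4}$$

*Step 2: Upper bounds.* As $V$ decreases, $\mathsf b\lesssim\psi(0)+\int_0^L\psi m/s$. Also $\psi(0)=(1+o(1))\sqrt{\gamma/L}$. Take $R$ large and $t_1=L$ in (6.4). We obtain first $\int_0^L\psi m/s\lesssim1$, and then $\mathcal Y\lesssim1$ on $[0,L]$. Using the monotonicity of $V$ again, and then (6.4) with an arbitrary fixed $R$, we find
$$\psi m\lesssim\frac1s\ \text{ on }[0,L],\qquad\mathsf b=o(1),\qquad\int_0^L\frac{\psi m}s+\int_0^L\psi\int(\mathfrak D+\mathfrak g+\mathfrak o)\lesssim1.\tag{6.5}$$

*Step 3: The first window.* For $0\le t\le\sqrt{\gamma L}-\log L$ we have $e^{2t}E=o(1)$. By Lemma 4.2 with $r=1$, $\int\operatorname{dist}(a^t,\Sigma)=o(1)$ for some $\Sigma\ni\bar e$.

In case (i) of Theorem 1, $a_{i+1}\ge0$ on $\Sigma$, while $\int a_{i+1}=o(1)$. So we may take $\Sigma=S_i$, and $m(t)\ge\Theta-o(1)$. In case (ii) we have $\Sigma=\Delta$, and the same bound holds with $\Theta:=1-\eta_*$. Integrating $\psi$ over $[0,0^+]$ gives
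$$\mathcal Y(0)\ge\frac{1-q}q\,\Theta-o(1).\tag{6.6}$$

*Step 4: Proof of Theorem 2.* Let $R$ be a negative integer. On $[0,(1-\delta)L]$, the bounds (6.4), (6.5) and Fubini's theorem give
$$\mathcal Y(t_1)\ge\mathcal Y(t_0)-\frac{C_\delta|R|}L\int_{t_0}^{t_1}\mathcal Y-CMe^{-2|R|}-o(1).$$
On an interval of length at most $L/(2C_\delta|R|)$, apply this with $t_0$ a maximum point of $\mathcal Y$. It shows that $\mathcal Y$ loses at most a factor two and the additive error. Thus, for $t_1-t_0\le L/(2C_\delta)$,
$$\mathcal Y(t_1)\ge2^{-|R|}\mathcal Y(t_0)-2CMe^{-2|R|}-o(1).$$
For large $|R|$ this propagates a positive lower bound. Changing $R$ changes $\mathcal Y$ by $o(1)$. Starting from (6.6), finitely many repetitions give $\mathcal Y\gtrsim1$ on $[0,(1-\delta)L]$.

Together with (6.5) and the monotonicity of $V$, this shows $\psi m\sim L^{-1/2}$, which is the first claim. The second claim follows from the bound on $\mathfrak D$ in (6.5). Here we use Lemma 4.3 and $t^+-t=\sqrt{\gamma(L-t)}+O(1)$. ∎

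## 7. Proof of the lower bound in Theorem 1

Fix $R=\frac12$. Take a sequence $\epsilon\to0$ along which $E_\epsilon\le MF_\epsilon$ and $E/F_\epsilon\to E_0$. Let $\mu=\psi_+\,dx\,dt$ on $\mathbb T^3\times[0,L]$, and write $d=d_{t,t^+}$. By (6.1), (6.5) and (6.6),
$$\limsup\int d\,d\mu\le-\frac{1-q}q\,\Theta.\tag{7.1}$$
We will bound this integral from below in terms of $E_0$.

Let $\mathcal X$ be the compact metrizable space of maps $\mathbb R^3\to\operatorname{conv}K$, with the weak-$*$ topology. To $(x,t)$ we attach the *patterns*
$$\alpha=a(x+e^{-t}\,\cdot),\qquad\omega=a(x+e^{-t^+}\,\cdot).$$
Let $\zeta_\delta\in C(\mathcal X;[0,1])$ vanish near the constant maps and equal one outside their $\delta$-neighbourhood.

### 7.1. Almost constant patterns

**Lemma 7.1.** $\displaystyle\liminf_{\delta\to0}\liminf_{\epsilon\to0}\int(1-\zeta_\delta(\alpha))\,d\,d\mu\ge0$.

*Proof. Step 1: Small oscillations do not accumulate.* Let $\mathcal C$ be the set of wells and corners. For small $\beta$, let $f$ be $\operatorname{dist}^2(\cdot,\mathcal C)$, cut off smoothly between the distances $\beta$ and $2\beta$. Then $|f|\lesssim\beta\operatorname{dist}(\cdot,K)$, $|D^2f|\lesssim1$, and
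$$\frac d{dt}\int f(a^t)=\int D^2f(a^t)[e^{-t}\nabla a^t,e^{-t}\nabla a^t].$$
Integrating against $\psi$ and using (6.5), we get
$$\int_{\{\operatorname{dist}(a^t,\mathcal C)\le\beta\}}\mathfrak p\,d\mu\lesssim\beta+\int_{\{\beta<\operatorname{dist}(a^t,\mathcal C)\le2\beta\}}\mathfrak p\,d\mu .$$
For some dyadic $\beta\in[4^{-k},2^{-k}]$ the right side is $O(1/k)$. By the bound on $\mathfrak D$, $\mu\{\operatorname{dist}(a^t,\mathcal C)>\beta\}\lesssim\beta^{-2}$. Hence $\int_{\{\mathfrak p\le\delta\}}\mathfrak p\,d\mu\to0$ as $\delta\to0$, uniformly in $\epsilon$.

Each $\mathfrak p_{t+\tau}(x+e^{-t}X)$ is a continuous function of $\alpha$ that vanishes on constants. By (6.2) and dominated convergence in $(X,\tau)$, every oscillation term satisfies
$$\lim_{\delta\to0}\limsup_{\epsilon\to0}\int(1-\zeta_\delta)\,\mathfrak o\,d\mu=0.$$

*Step 2: Shortening the window.* Fix $R'\ge1$. By the semiconvexity of $\Phi$, the function $d$ is at least a Gaussian average of $d_{t+R',t^+}$, minus an oscillation term. For the shorter window, $\mathfrak g$ gains the factor $e^{-2R'}$, and $\mathfrak D$ is replaced by at most $2\mathfrak D+\mathfrak o$. By Proposition 5.1, (6.5) and Step 1, the limit in question is at least $-C\eta-C_\eta e^{-2R'}$. Let $R'\to\infty$ and then $\eta\to0$. ∎

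### 7.2. The limit measure

For each pair $(\tilde n,n)$ as in (4.1), we also record how the fine wave varies along $v=v(\tilde n,n)$:
$$Z_{\tilde n,n}(r,\tau,Y)=e^{-t^+-\tau}\big(n\cdot\nabla w_n^{t^++\tau}\big)(x+e^{-t}rv+e^{-t^+}Y).$$
These functions are convolutions of $a$ with integrable kernels. They are uniformly bounded and locally uniformly Lipschitz in $(\tau,Y)$. The function $Z(0,\cdot,\cdot)$ depends continuously on $\omega$. By (6.3), the squared local $L^2$ norms of $\partial_rZ$ have bounded $\mu$-integrals, which gives tightness in $C(\mathbb R^5)$.

Push $\mu$ forward under $(\alpha,\omega,Z)$, and restrict to the set where $\alpha$ and $\omega$ are not both constant. Every compact set of nonconstant patterns is covered by finitely many sets on which some $\mathfrak p_{t+\tau}(x+e^{-t}X)$ is bounded below. By (6.2), used at $t$ and at $t^+$, the measures are locally bounded. Let $\mathbb M$ be a subsequential limit. Let $\mathbb M_1$ be its $\alpha$-marginal on nonconstant patterns.

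We have $q\psi_+/\psi\to1$ and $\psi'/\psi\to0$ uniformly. The windows at the two ends of $[0,L]$ contribute only $O(\mathsf b)=o(1)$ to integrals of $\psi\mathfrak p$. Changing variables in $x$ and $t$ therefore gives the following properties.

1. $\mathbb M$ is invariant under the dilations induced by $t\mapsto t+\tau$. It is also invariant under translations of $(\omega,Z)$ in $Y$, with $\alpha$ fixed.
2. $\mathbb M_1$ is translation invariant. The marginal of $(\alpha,Z_{\tilde n,n})$, for nonconstant $\alpha$, is invariant under translations along $v$.
3. The $\omega$-marginal on nonconstant patterns is $q\,\mathbb M_1$.
4. For nonconstant $\alpha$ and every $\tau$, $\mathbb E[\omega^\tau(0)\mid\alpha]=\alpha(0)$.

For property 4, replace a continuous test function of $\alpha$ by its average over small translations, and move the averaging onto $a$.

By (6.5), $\mathfrak d(\alpha^0(0),\omega^0(0))$ and the oscillation terms are $\mathbb M$-integrable. Since $E\int_0^L\psi\to0$, almost every $\alpha$ is a symmetrized gradient.

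**Lemma 7.2.** *For $\mathbb M$-a.e. triple there is an $i$ such that $\alpha$ is a simple laminate of $A_i$ and $J_{i-1}$, with normal in $\mathcal B_i$ and mean $J_i$. If $\alpha(0)=A_i$, then $\omega\equiv A_i$. If $\alpha(0)=J_{i-1}$, then $\omega$ is such a laminate with index $i-1$. Moreover, $\mathbb M=d\tau\otimes\mathbb Q$ for a finite measure $\mathbb Q$ on the dilation orbits.*

*Proof.* By translation invariance, the origin is a.e. a Lebesgue point of both patterns. So a.e. orbit tends to a pair of constants as $\tau\to\infty$. The last times at which an orbit has a given distance from the constants provide measurable cross-sections. Hence $\mathbb M=d\tau\otimes\mathbb Q$.

It follows that $\int\mathfrak d(\alpha^\tau(0),\omega^\tau(0))\,d\tau<\infty$ a.e. The curve $\tau\mapsto(\alpha^\tau(0),\omega^\tau(0))$ is Lipschitz. It therefore converges to $(\alpha(0),\omega(0))\in\mathcal A$ as $\tau\to\infty$, and to some $(c,c')\in\mathcal A$ as $\tau\to-\infty$. We call $c$ and $c'$ the means of the patterns.

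By property 1, $(\alpha(0),\omega(Y))\in\mathcal A$ for a.e. $Y$. So a nonconstant $\omega$ takes exactly two values $A_j,J_{j-1}$, where $\alpha(0)=J_j$. By property 3, a nonconstant $\alpha$ also takes exactly two values $A_i,J_{i-1}$. The compatibility conditions make $\alpha$ a sum of two waves with normals in $\mathcal B_i$. Since $\alpha$ is two-valued, one of these waves is constant (cf. [DM]).

By property 4, $\mathbb E[c'\mid\alpha]=\alpha(0)$. If $c\in\{A_j,J_j\}$, this places $\alpha(0)$ in $\{A_j\}$ or in $S_j$, respectively. By translation invariance the same holds for both values of $\alpha$. Thus $c=J_i$, and then $c'=\alpha(0)$. This gives the description of $\omega$.

Suppose that $\alpha$ is constant and $\omega$ is not. Then $\alpha\equiv J_j$, and $\omega$ has mean $J_j$ by property 3. But $(J_j,J_j)\notin\mathcal A$, so this case has measure zero.

Finally, a.e. orbit joins two different points of $\mathcal A$. Hence $\int\mathfrak d\,d\tau\gtrsim1$, and $\mathbb Q$ is finite. ∎

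Let $\xi$ and $\xi'$ be the indicators that $\alpha(0)$ and $\omega(0)$, respectively, are corners. Then $\mathbb E[\xi'\mid\alpha]=q\xi$. Together with property 3, this shows that
$$\text{the }\alpha\text{-marginal and the }\omega\text{-marginal of }\xi\xi'\mathbb M/q\text{ both equal }\xi\,\mathbb M_1.\tag{7.2}$$
We put $\tilde{\mathbb Q}=\xi\xi'\mathbb Q/q$.

### 7.3. Identification of the constant

*Step 1: The integral of $d$ is a lag between two scales.* On the segment containing the values of a pattern, let $\varrho=g(\vartheta)/\vartheta$. By Lemma 4.4(i),
$$|\varrho-1/q|\lesssim(\vartheta-q)^2,\qquad|\varrho-1|\lesssim(1-\vartheta)^2.\tag{7.3}$$
Let $\varphi$ be the standard Gaussian. In $\int\zeta_\delta\,d\,d\mu$, move the averaging onto $\zeta_\delta$ and pass to the limit. Write $\Phi=\varrho\vartheta$, and note that $\vartheta(\alpha^0)$ is the Gaussian average of the indicator of the corner phase. Properties 2 and 4 give
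$$\lim_{\epsilon\to0}\int\zeta_\delta\,d\,d\mu=\int\xi\,\vartheta(\omega^0(0))\int\varphi(X)\,\zeta_\delta(\alpha(X+\cdot))\big[\varrho(\omega^0(0))-\varrho(\alpha^0(X))\big]dX\,d\mathbb M .$$

The points of $\mathcal A$ in $S_i\times S_{i-1}$ are $(J_i,J_{i-1})$, $(J_{i-1},J_{i-2})$ and $(J_{i-1},A_{i-1})$. At the first two, the bracket vanishes quadratically by (7.3). At the third, $\vartheta(\omega^0(0))$ vanishes linearly. So the integrand is bounded by $C\varphi(X)\mathfrak d(\alpha^0(X),\omega^0(0))$, which is integrable. Let $\delta\to0$ and put $\bar\varrho(\alpha)=\int\varphi\,\varrho(\alpha^0)$. By property 1, the limit is the absolutely convergent integral
$$\int\xi\xi'\big(\bar\varrho(\omega)-\bar\varrho(\alpha)\big)\,d\mathbb M .$$

Along an orbit with $\xi=1$, the function $\bar\varrho(\alpha)$ passes from $1/q$ to $1$. By (7.3), its deviations from these limits are bounded by $\mathfrak d$ and an oscillation term, so they are integrable at the respective ends. Define $T(\alpha)$ by
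$$\int_{\mathbb R}\Big[\bar\varrho(\alpha(e^{-\tau}\cdot))-1-\frac{1-q}q1_{\{\tau<T(\alpha)\}}\Big]d\tau=0.$$
Integrating along orbits and using Lemma 7.1, we find that $T(\omega)-T(\alpha)\in L^1(\tilde{\mathbb Q})$ and
$$\liminf\int d\,d\mu\ge(1-q)\int\big(T(\omega)-T(\alpha)\big)\,d\tilde{\mathbb Q}.\tag{7.4}$$

*Step 2: Extraction of twin fields.* Let $l(\alpha)$ and $l(\omega)$ be the widths of the corner layers through the origin. They are finite, since $\omega$ is stationary given $\alpha$, and by (7.2). Let $\mathcal G_{\tilde n,n}$ be the event that $\xi=1$ and that $\alpha,\omega$ have the normals $\tilde n,n$.

Use (4.1), the second form of (6.3), and lower semicontinuity, with continuous cut-offs approximating the disjoint events that $\alpha$ has normal $\tilde n$. This gives
$$\sum_{\tilde n,n}\int_{\mathcal G_{\tilde n,n}}\int_{\mathbb R}|e^{-\tau}\partial_rZ_{\tilde n,n}(0,\tau,0)|^2d\tau\,d\mathbb Q\le\frac{(1+\eta_*)\,e}{2\sqrt q\,\kappa_-}E_0.\tag{7.5}$$

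Fix a pair and write $Z=Z_{\tilde n,n}$. If $\omega$ is a laminate with normal $n$ and corner phase $\{Y\cdot n\in\Omega_0\}$, then
$$Z(0,\tau,Y)=-e^{-\tau}\partial_y(1_{\Omega_0})^\tau(Y\cdot n).$$
Otherwise $Z(0,\cdot,\cdot)=0$. By property 2, the same alternative holds at a.e. $r$, with a set $\Omega_r$ of mean density $q$. Moreover, $Z(r,\cdot,\cdot)=0$ for a.e. $r$ at which $\alpha(rv)$ is a well.

On $\mathcal G_{\tilde n,n}$, let $I$ be the component of the open set $\{r:Z(r,\cdot,\cdot)\ne0\}$ that contains $0$. Since $v\cdot\tilde n=1$, we have $0<|I|\le l(\alpha)$. Dilate and translate so that $I=(0,1)$, and normalize $\mathbb Q$ on $\mathcal G_{\tilde n,n}$ to a probability measure. By property 2, the original base point is uniformly distributed in $I$ and independent of the normalized field. By property 1, this field is stationary in $y$.

For each band of $y$-frequencies away from $0$ and $\infty$, the function $Z$ determines the stationary primitive of the corresponding part of $1_{\Omega_r}-q$. This primitive vanishes at $r=0$ and $r=1$, because $Z$ does. We have
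$$\int_{\mathbb R}k^4e^{-4\tau}e^{-k^2e^{-2\tau}}d\tau=\tfrac12\qquad(k\ne0).$$
By (7.5) and the spectral theorem, the primitives converge in $H^1_0((0,1);L^2)$ as the band increases. The limit is a twin field $U$, and $\frac12\mathbb Q(\mathcal G_{\tilde n,n})\,\mathcal I(U)$ is the corresponding term in (7.5).

By (7.2), $l(\alpha)>0$ implies $l(\omega)>0$ a.e. with respect to $\tilde{\mathbb Q}$. Apply (2.5) to each twin field and use $|I|\le l(\alpha)$. It follows that $\log(l(\omega)/l(\alpha))$ has an integrable positive part, and
$$\int\log\frac{l(\omega)}{l(\alpha)}\,d\tilde{\mathbb Q}\le\frac{(1+\eta_*)E_0}{2\sqrt q\,\kappa_-\Lambda_q}.\tag{7.6}$$

*Step 3: Conclusion.* The function $\ell=T+\log l$ is finite and invariant under dilations. By (7.2), $\ell(\alpha)$ and $\ell(\omega)$ have the same law under the finite measure $\tilde{\mathbb Q}$. By Steps 1 and 2, $\ell(\omega)-\ell(\alpha)$ has an integrable positive part. Truncating $\ell$ and using monotone convergence shows that this difference has integral zero.

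Thus the integral in (7.4) is the negative of the integral in (7.6). With (7.1), we obtain
$$(1+\eta_*)E_0\ge2\kappa_-\Lambda_q\,q^{-1/2}\,\Theta .$$
Letting $\eta_*\to0$ proves both lower bounds. ∎

## 8. Proof of the upper bound in Theorem 1

We call a Lipschitz function on a domain *regular* if it vanishes on the boundary and is locally affine outside a closed set $\mathcal S$. We require that $\mathcal S$ contains the boundary and that its $h$-neighbourhood has measure $O(h^c)$ for some $c>0$. The variables are $(r,z,y)$, and $\Omega$ is the set where the $y$-derivative is positive.

### 8.1. Approximation of the cell problem

**Lemma 8.1.** *Let $\vartheta,\delta\in(0,1)$, and let $T$ be a simplex of the standard triangulation of the cubic grid of size $\delta$. There is a regular function $V$ on $T$ with $\partial_yV\in\{1-\vartheta,-\vartheta\}$, $|\partial_rV|,|\partial_zV|\le\delta$, and*
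$$\int_\Omega\log\frac1{\operatorname{dist}(\cdot,\mathcal S)}\le C|T|\,\vartheta\log\frac2{\vartheta\delta}.$$

*Proof.* The function
$$\min\{(1-\vartheta)y,-\vartheta y\}+\vartheta(1-\vartheta)(1-\delta|r|-\delta|z|)$$
is positive on a bipyramid. In the coordinates $(\delta r,\delta z,y)$, this bipyramid fills a fixed fraction of a cube. In these coordinates, decompose $T$ into maximal dyadic cubes and place a rescaled copy in each. Repeat this in the remainder of each cube.

Each round covers a fixed fraction of what is left, and the copies are convex. Hence the sizes $\ell$ of the copies satisfy $\int_T\ell^{-c}\lesssim\delta^{-2c}|T|$ for a small absolute $c>0$. In each copy, $\Omega$ is a pyramid of height $\vartheta\ell$. The claims follow. ∎

The planar version of this construction with $\vartheta=q$, extended periodically and shifted at random, shows that $\Lambda_q<\infty$.

Let $n_i=(e_i+e_{i-1})/\sqrt2$. Let $m_i$ be unit vectors orthogonal to $n_i$ and $n_{i+1}$, chosen cyclically. For a function $U(r,z,y)$, put
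$$p=\partial_rU\,n_{i+1}+\partial_zU\,m_i,\qquad W^+(p)=4(1+\nu)(p\cdot n_i')^2+2(p\cdot n_i'')^2 .$$
Note that $W^+(n_{i+1})=\kappa_+$.

A *cell* is a regular function on $(0,1)\times(0,1/\delta)^2$ with $\partial_yU=1_\Omega-q$, together with finitely many distinguished components of $\Omega\setminus\mathcal S$ that are coordinate boxes. On such a box, let $\tilde l$ be its side length in $y$. Elsewhere in $\Omega$, let $\tilde l=c_0\delta\operatorname{dist}(\cdot,\mathcal S)$, with a small geometric constant $c_0$. Let $\mathcal W$ be the mean of $W^+(p)$ over the cell, and $H$ the mean of $\log\tilde l$ over $\Omega$.

**Lemma 8.2.** *For every $\eta>0$ there is a cell with $\mathcal We^{-2H}\le(1+\eta)\kappa_+\Lambda_q$.*

*Proof. Step 1: Interpolation.* Take an almost optimal twin field $U$. After the scaling $U\mapsto cU(r,y/c)$, we may assume $\mathcal I(U)=1$. Extend $U$ by zero in $r$.

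Let $1/\delta$ be a large integer. Truncate $U$ at the levels $\pm\min\{q,1-q\}\min\{y,1/\delta-y\}$, and multiply by $\min\{1,z,1/\delta-z\}$. Interpolate the result on the triangulated $\delta$-grid, whose $r$-nodes $r_j$ are shifted uniformly at random. The $r$-interval now has length $1+\delta$, and rescaling it has a vanishing effect.

On each simplex, the partial derivatives are difference quotients along edges. Hence the interpolant $U_\delta$ satisfies $\vartheta:=\partial_yU_\delta+q\in[0,1]$. Its expected mean of $|\partial_rU_\delta|^2$ is at most $1$, and that of $|\partial_zU_\delta|^2$ is $O(\delta)$.

The distinguished boxes are the sets $(r_j,r_{j+1})\times(1,1/\delta-1)\times I$. Here $I$ is a maximal union of consecutive grid intervals in $\Omega_{r_j}\cap\Omega_{r_{j+1}}$ on which the truncation is inactive. The function $U_\delta$ is affine on each box.

*Step 2: The boxes.* Let $\mathsf d_j(y)$ be the essential distance from $y$ to the complement of $\Omega_{r_j}$. Since $\mathcal H(U)$ is finite, $1_{\Omega_{r_j}}\log_+(1/\mathsf d_j)$ is integrable, where we average over $j$ as well. As $U$ is Lipschitz in $y$ and bounded in mean square, the truncation is inactive within distance $c\delta^{-1/2}$ of a random point, except with probability $O(\sqrt\delta)$.

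The endpoints of the layer through $y$ are measurable in $r$, and translations are continuous in measure. So the indicator of the boxes tends to $1_\Omega$ in probability, and $\tilde l\to l$ in probability on the boxes. There we have $\tilde l\ge\delta$, and outside the exceptional event also $\tilde l\gtrsim\min\{\mathsf d_j,\mathsf d_{j+1},1\}$. By uniform integrability and Fatou's lemma, the boxes contribute at least $\mathcal H(U)-o(1)$ to $\mathbb EH$.

*Step 3: The remainder.* Let $\theta$ be the expected mean of $\vartheta$ times the indicator of the complement of the boxes. We claim that $\theta\log(1/\delta)\to0$.

The points of $\Omega_{r_j}$ with $\mathsf d_j<\sqrt\delta$ have probability $o(1/\log(1/\delta))$. Partition the $y$-axis into intervals of length $\sqrt\delta$. On an interval contained in $\Omega_{r_j}$, the measure of the complement of $\Omega_{r_{j\pm1}}$ is the increment of $U(r_j,\cdot)-U(r_{j\pm1},\cdot)$. This difference has expected size $O(\delta)$, so such points have probability $O(\sqrt\delta)$. The cut-offs also affect a fraction $O(\sqrt\delta)$. This proves the claim.

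Add the function from Lemma 8.1 on every simplex with $0<\vartheta<1$. By concavity, the complement of the boxes contributes at least $-C\theta\log(2/(\theta\delta))=-o(1)$ to $\mathbb EH$. Hence some realization satisfies
$$\mathcal W/\kappa_+-2H\le1-2\mathcal H(U)+o(1).$$
The inequality $x\le e^{x-1}$ concludes the proof. ∎

### 8.2. The iterative construction

Fix $\eta>0$ and a cell from Lemma 8.2. A *tile* of type $i$ and size $\ell$ is a translate of
$$\ell\,\{0<x\cdot n_{i+1}<1,\ \ 0<x\cdot m_i<1/\delta,\ \ 0<x\cdot n_i<1/\delta\}.$$

*Step 1: One lamination.* Let $T$ be a tile of type $i$ carrying the value $J_i$, and let $1/\rho$ be a large even integer. Scale to $\ell=1$ and write $n=n_i$. Extend $U$ by odd reflections in $y$, and evaluate it at $(x\cdot n_{i+1},x\cdot m_i,x\cdot n/\rho)$. We replace $J_i$ by
$$J_i-\partial_yU\,D_i\in\{A_i,J_{i-1}\}.$$

Cover the phase $J_{i-1}$, up to a null set, by tiles $T'$ of type $i-1$ that avoid $\mathcal S$. In a distinguished box, tiles of size exactly $\rho\tilde l$ fill everything except an $O(\rho)$-neighbourhood of the lateral faces. Fill this neighbourhood with their dyadic subtiles. Outside the boxes use maximal dyadic tiles, which have size at least $\rho\tilde l$ by the choice of $c_0$.

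A negative power of $\tilde l$ is integrable. So we can fix $\beta>0$ such that, for all small $\rho$ and with $H'=H-\eta$,
$$\sum_{T'}|T'|\,\ell(T')^{-\beta}\le q|T|\,(\rho\ell e^{H'})^{-\beta},\qquad|T\cap\{\operatorname{dist}(\cdot,\mathcal S)<h\}|\lesssim|T|\Big(\frac h{\rho\ell}\Big)^\beta.\tag{8.1}$$

*Step 2: Its elastic strain.* With $\odot$ the symmetrized tensor product,
$$-\partial_yU\,D_i=e(-2\rho Un')+2\rho\,n'\odot p .$$
Let $B_\parallel=P_n(2n'\odot p)P_n$ and $B=B_\parallel-\nu(\operatorname{tr}B_\parallel)\,n\otimes n$. Then $|B|^2+\lambda(\operatorname{tr}B)^2=W^+(p)$, and $\operatorname{tr}B=0$ if $\lambda=\infty$. Moreover, $2n'\odot p=B+n\odot f$, with $f$ linear in $p$.

By the odd reflection, $f$ has mean zero over each period in $y$. Cut off and mollify $f$ in $(r,z)$ at scale $\sqrt\rho$. By regularity, this changes it by $O(\rho^c)$ in $L^2$. Let $V$ be the $y$-primitive of the result. Then $e(\rho^2V)=\rho\,n\odot f+O(\rho^{1+c})$ in $L^2$. Hence
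$$-\partial_yU\,D_i=e(u_T)+\rho B+R_T,\qquad u_T\in H^1_0(T),\qquad\|R_T\|_{L^2}^2\lesssim\rho^{2+2c}|T|.\tag{8.2}$$
The field $B$ has mean zero on $T$ and is constant on every $T'$.

*Step 3: Iteration in case (i).* Start with a periodic simple laminate of $A_i$ and $J_{i-1}$ with mean $\bar e$. Cover the phase $J_{i-1}$ by maximal dyadic tiles, so that $\sum|T|\ell^{-\beta}\lesssim1$. Apply Step 1 for the generations $k=0,\dots,N-1$, with
$$\rho_k=\rho_*q^{(N-k)/2},\qquad t_k=\sum_{j<k}\big(\log(1/\rho_j)-H'\big).$$
We can choose $N$, and $\rho_*$ in a fixed compact interval of small positive numbers, such that $t_N=L$. Rounding $1/\rho_k$ up to even integers changes each $t_k$ by $O(1)$.

The number $X=\gamma N+2\log(1/\rho_*)-2H'+\gamma/2$ satisfies $X^2=4\gamma L+O(1)$. Therefore
$$Nq^N\rho_*^2=(2+o(1))\,q^{-1/2}e^{-2H'}F_\epsilon,\qquad q^N=o(F_\epsilon).\tag{8.3}$$

Generation $k$ has volume $\Theta q^k$. By the last sentence of Step 2, the fields $B$ of different generations are orthogonal for the elastic quadratic form. The $L^2$ norms of the remainders in (8.2), taken generation by generation, sum to $O(q^{N/2}\sum_k\rho_k^c)=O(q^{N/2})$. So the resulting field $\tilde a$ has mean $\bar e$, and
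$$\|\tilde a\|_*^2\le(1+o(1))\,\Theta\,\mathcal W\,Nq^N\rho_*^2.\tag{8.4}$$

*Step 4: Surface energy and conclusion.* The field $\tilde a$ lies in $K$ outside a set of volume $\Theta q^N$. By (8.1), generation $k$ satisfies $\sum|T|\ell^{-\beta}\lesssim q^ke^{\beta t_k}$. The points within distance $C\epsilon$ of the boundary of their piece therefore have measure at most
$$C\epsilon+C\sum_{k<N}q^ke^{\beta(t_{k+1}-L)}\lesssim q^N.$$
Here we used $L-t_{k+1}\ge c(N-k-1)^2-C$.

Take a periodic cubic grid of size comparable to $\epsilon$. Put $a=\tilde a$ on the cubes whose closure lies in one open piece carrying a well, and $a=A_1$ on the others. Then
$$\|a-\tilde a\|_{L^2}^2+\epsilon\int|Da|\lesssim q^N.$$
By (8.3), (8.4) and Lemma 8.2,
$$\limsup_{\epsilon\to0}\frac{E_\epsilon(\bar e)}{F_\epsilon}\le(1+\eta)e^{2\eta}\,2\kappa_+\Lambda_q\,q^{-1/2}\,\Theta .$$
Letting $\eta\to0$ proves the upper bound in case (i).

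*Step 5: Case (ii).* Now $\bar e$ is the mean of a periodic simple laminate, in the direction $D_1$, of a point of $S_2$ and a point of $S_3$. Cover both phases by tiles. Perform one preliminary lamination with $\rho\sim q^{N/2}$, using Lemma 8.1 with the respective volume fractions. This costs $O(q^N)$.

It leaves corner tiles of total volume at most one, with $\sum|T|\ell^{-\beta}\lesssim q^{-\beta N/2}$. Continue as above, with $t_k+\gamma N/2$ in place of $t_k$. Then $X=2\sqrt{\gamma L}-\gamma+o(1)$, which multiplies the right side of the first identity in (8.3) by $1/q$. This completes the proof of Theorem 1. ∎
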